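\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nor}{\operatorname{ind}_{\rm nor}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Polar images by a change of variables]{Polar images and Lipschitz-Killing measures: a proof by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutertre proved that the Lipschitz-Killing measures of a compact definable set are mean weighted volumes of its polar images. We obtain this theorem from a single change of variables, whose Jacobian carries both the curvature and the tangential Morse index. We then deduce the infinitesimal version. No kinematic formula is used.
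\end{abstract}

\maketitle

\section{Introduction}

Project a smooth compact submanifold of $\R^n$ orthogonally onto a linear space $P$ of dimension $q+1$. For generic $P$ the critical values form a hypersurface of $P$, possibly singular, called the polar image. Langevin and Shifrin \cite{LS} weighted it by a Morse index and showed that its volume, averaged over $P$, is the integral of a Lipschitz-Killing curvature, up to a universal factor.

Singular sets have Lipschitz-Killing measures $\Lambda_q(X,-)$ too, by work of Fu \cite{Fu} for subanalytic sets and of Br\"ocker and Kuppe \cite{BK} for sets definable in an o-minimal structure. For a compact definable set $X$, Dutertre \cite{Du} introduced the polar lengths $L_q(X,U)$, which are mean weighted volumes of the polar images of the strata. His main theorem is the equality
$$L_q(X,U)=\Lambda_q(X,U),\qquad q=0,\ldots,n,$$
for $U$ open in $X$. He also proved a version for germs,
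$$L_q^{\rm loc}(X,0)=\lim_{\epsilon\to0}\frac{\Lambda_q(X,X\cap B_\epsilon)}{b_q\epsilon^q},$$
in which volumes of polar images are replaced by densities.

The proof in \cite{Du} starts with separate transversality arguments for the corank, the folds and the double points of a generic projection. The Thom-Mather isotopy lemma then shows that the weight can be computed in any transverse direction and is locally constant. The Cauchy-Crofton formula gives a linear kinematic formula for $L_q$, which is compared with the kinematic and exchange formulas of \cite{BK}. The version for germs requires in addition a local kinematic formula.

We prove the first equality, for all Borel sets $U$, without any of these steps (Theorem \ref{global}). Instead of studying one projection at a time, we parametrize all the polar images of a stratum $S$ by the map
$$\Phi(x,v,P)=(P,\pi_Px),\qquad x\in S,\quad v\in P\text{ a unit normal to $S$ at $x$}.$$
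Its Jacobian is $|D|$ for an explicit determinant $D$. The sign of $D$ is the tangential Morse index, and the mean of $D$ over $P$ is a symmetric function of the principal curvatures. Differentiating one identity shows that $\Phi$ is two-to-one over almost all of its image. The theorem is then the change of variables formula for $\Phi$. Besides basic o-minimal geometry we use only the product theorem for stratified Morse data and the invariance of normal Morse data, which are also used in \cite{Du}. The same formula yields the equality for germs (Theorem \ref{local}).

The ingredients have precedents. Jacobians of this kind occur in the theory of absolute curvature measures, see Z\"ahle \cite{Za}. The expansion in Lemma \ref{algebra}(1) is the one found in the flag measures of convex bodies of Hug, Rataj and Weil \cite{HRW}. Kozhasov and Lerario \cite{KL} compute the volume of the set of flats tangent to a hypersurface in a similar way. Our treatment of double points is a real form of the biduality argument for associated hypersurfaces, see \cite{GKZ,Ko}. What is added here is that these ideas, once the sign is kept, suffice for strata of any codimension in a singular set, and for germs.

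We keep the notation of \cite{Du} as far as possible:
\begin{itemize}
\item $s_k=\vol(S^k)$, $b_k=\vol(B^k)$, and $B_\epsilon(x)$ is a closed ball, with $B_\epsilon=B_\epsilon(0)$;
\item $\pi_E$ is the orthogonal projection onto a linear space $E$, and $v^*=\langle v,-\rangle$;
\item $G_n^k$ and $G_E^k$ are the Grassmannians of $k$-planes in $\R^n$ and in $E$. Their metric is the Euclidean one on $T_PG_n^k={\rm Hom}(P,P^\perp)$, and $g_n^k=\vol(G_n^k)$. Measuring the pairs $(v,P)$, with $v$ a unit vector of $P$, in two ways gives $s_q\,g_n^{q+1}=s_{n-1}\,g_{n-1}^q$;
\item ``generic'' means outside a definable subset of smaller dimension.
\end{itemize}

Section 2 lists the standard facts that we need. The main theorem is proved in Section 3, and germs are treated in Section 4.

\section{Definable sets, Morse indices and Lipschitz-Killing measures}

\subsection{Definable sets}
We use the following properties (see \cite{vdD,DM}).
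\begin{enumerate}
\item[(O1)] A definable set $Y$ of dimension $\le k$ is a $k$-dimensional $C^1$ submanifold near each of its points, except those of a definable set of dimension $<k$. Also $\dim(\overline Y\setminus Y)<k$.
\item[(O2)] If the fibres of a definable surjection $Y\to Z$ have dimension $k$, then $\dim Y=\dim Z+k$. Hence a definable subset of $Z\times\R^n$ of dimension $<\dim Z+k$ has generic fibres of dimension $<k$.
\item[(O3)] A definable $C^1$ map sends the set where its rank is $<k$ onto a set of dimension $<k$.
\item[(O4)] The finite members of a definable family have bounded cardinality. Hence, projecting onto the coordinate $k$-planes, a definable family of sets $Y_t$ of dimension $\le k$ satisfies $\vol_k(Y_t\cap B_r)\le Cr^k$, with $C$ independent of $t$ and $r$.
\end{enumerate}

\subsection{Morse indices}
Let $X\subset\R^n$ be a compact definable set with a finite definable Whitney stratification, of class $C^3$ as in \cite{Du}. For a stratum $S$ of dimension $d<n$, the unit normal bundle
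$$N_S=\{(x,v)\in S\times S^{n-1}\mid v\perp T_xS\}$$
is a definable manifold of dimension $n-1$. For $(x,v)\in N_S$, the second fundamental form $II_{x,v}$ is the Hessian of $v^*_{|S}$ at $x$. The pair $(x,v)$ is \emph{degenerate} if $v$ is orthogonal to a limit of spaces $T_{x_i}S'$, where $x_i\to x$ and $S'$ is another stratum. In that case it lies in $\overline{N_{S'}}\setminus N_{S'}$. So by (O1) the degenerate pairs form a definable set of dimension $<n-1$.

For a closed definable set $Z$ containing $x$, put
$$\ind(v^*,Z,x)=1-\chi\big(Z\cap B_\epsilon(x)\cap\{v^*=v^*(x)-\delta\}\big),\qquad0<\delta\ll\epsilon\ll1.$$
The normal index is $\nor(v^*,X,x)=\ind(v^*,X\cap V,x)$, where $V=x+(T_xS)^\perp$. By Hardt's triviality theorem it is a definable function on $N_S$ with finitely many values. At a non-degenerate pair, Goresky and MacPherson \cite[I.3.6, I.3.7, I.7.5]{GM} prove the following two local statements.
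\begin{enumerate}
\item[(M1)] In the definition of the normal index, $V$ may be any affine space through $x$ whose direction is complementary to $T_xS$.
\item[(M2)] If $\det II_{x,v}\ne0$, that is, if $x$ is a stratified Morse critical point of $v^*$, then $\ind(v^*,X,x)=\sign(\det II_{x,v})\cdot\nor(v^*,X,x)$.
\end{enumerate}

\subsection{Lipschitz-Killing measures}
For a Borel set $U\subset X$, one defines $\Lambda_q(X,U)=\sum_S\Lambda_q(X,S\cap U)$. For $q\le d=\dim S<n$, the term of $S$ is
\begin{equation}\label{LK}
\Lambda_q(X,S\cap U)=\frac1{s_{n-q-1}}\int_{N_S\cap\{x\in U\}}\nor(v^*,X,x)\,\sigma_{d-q}(II_{x,v})\,dv\,dx,
\end{equation}
where $\sigma_i$ is the $i$-th elementary symmetric function of the eigenvalues. The term is $\vol(S\cap U)$ if $q=d=n$, and $0$ in all other cases. These measures depend only on $X$, not on the stratification \cite{BK,BB}.

\section{Lipschitz-Killing measures and polar lengths}

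Fix a stratum $S$ of dimension $d<n$ and an integer $q$ with $0\le q\le d$. Write $G=G_n^{q+1}$ and $m=\dim G=(q+1)(n-q-1)$.

\begin{definition}
For $P\in G$, the \emph{polar variety} $\Sigma_P^S$ is the set of $x\in S$ with $\pi_P(T_xS)\ne P$. The \emph{polar image} is $\Delta_P^S=\pi_P(\Sigma_P^S)$. More generally, $\Delta_P^{S\cap U}=\pi_P(\Sigma_P^S\cap U)$.
\end{definition}

Thus $x\in\Sigma_P^S$ exactly when $P$ contains a unit normal to $S$ at $x$. Put
$$M=\{(x,v,P)\in N_S\times G\mid v\in P\},\qquad\Phi(x,v,P)=(P,\pi_Px).$$
The image of $\Phi$ is $\Delta=\{(P,y)\mid y\in\Delta_P^S\}$. At a point of $M$ we write
$$T=T_xS,\qquad W=T^\perp\cap v^\perp,\qquad F=P\cap v^\perp,$$
so that $v^\perp=T\oplus W=F\oplus P^\perp$. Choosing $P$ amounts to choosing $F\in G_{v^\perp}^q$. Hence $M$ is a definable manifold of dimension $n-1+q(n-1-q)=m+q$. We give it the measure $dF\,dv\,dx$.

Let $A$ be the symmetric endomorphism of $v^\perp$ that represents $II_{x,v}$ on $T$ and is the identity on $W$. Define
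$$H=\pi_F\pi_T+\pi_{P^\perp}A:\ v^\perp\to v^\perp,\qquad D(x,v,P)=\det H.$$
To compute $D$, take an orthonormal basis $e_1,\ldots,e_{n-1}$ of $v^\perp$ with $Ae_i=\kappa_ie_i$, whose first $d$ vectors span $T$. For a set $J$ of $q$ indices, let $E_J$ be the span of the $e_i$ with $i\in J$, and let $k_J=\prod_{i\notin J}\kappa_i$. Let $\mathcal J$ be the set of those $J$ contained in $\{1,\ldots,d\}$, so that $\sum_{J\in\mathcal J}k_J=\sigma_{d-q}(II_{x,v})$. For $E\in G_{v^\perp}^q$, put
$$\theta(E,F)=\det\big(\pi_F\pi_E+(1-\pi_F)(1-\pi_E):\ v^\perp\to v^\perp\big).$$

\begin{lemma}\label{algebra}
\begin{enumerate}
\item $D=\sum_{J\in\mathcal J}k_J\,\theta(E_J,F)$, and $\theta\ge0$.
\item The mean of $D$ over $F\in G_{v^\perp}^q$ is $\binom{n-1}q^{-1}\sigma_{d-q}(II_{x,v})$.
\item If $D\ne0$, then $T+F^\perp=\R^n$, and the determinant of the restriction of $II_{x,v}$ to $K=T\cap F^\perp$ is non-zero and has the sign of $D$.
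\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand the determinant of the vectors $He_i=\pi_F\pi_Te_i+\kappa_i\pi_{P^\perp}e_i$ by multilinearity. Since $\dim F=q$ and $\dim P^\perp=n-1-q$, a non-zero term takes the first summand for exactly $q$ indices, and these are all $\le d$. This gives the formula. The map defining $\theta$ equals $\frac12(1+O)$, where $O=(2\pi_F-1)(2\pi_E-1)$ is orthogonal. It therefore has no negative real eigenvalue, and $\theta\ge0$.

(2) The same expansion for $e_i=\pi_Fe_i+\pi_{P^\perp}e_i$ gives $1=\sum_J\theta(E_J,F)$, where $J$ now runs over all $q$-element subsets of $\{1,\ldots,n-1\}$. By orthogonal invariance these $\binom{n-1}q$ terms have the same mean, which is thus $\binom{n-1}q^{-1}$. Now apply (1).

(3) Since $H$ is onto, $\pi_F(T)=F$. So $T+F^\perp=\R^n$, and $K=T\cap P^\perp$ has dimension $d-q$. The map
$$H:\ W\oplus K\oplus(T\cap K^\perp)\longrightarrow(P^\perp\cap K^\perp)\oplus K\oplus F$$
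is block triangular, with square diagonal blocks given by $\pi_{P^\perp}$, $\pi_KA$ and $\pi_F$. Hence $D=\gamma\det(II_{x,v}|_K)$, where $\gamma$ does not involve the form $II_{x,v}$. Replacing this form by the scalar product of $T$ and using (1), we get $\gamma=\sum_{J\in\mathcal J}\theta(E_J,F)\ge0$.
\end{proof}

The sign of $D$ is a tangential Morse index, in the following sense. Let $Q_{v,x}$ be the affine space $x+(P^\perp\oplus\R v)=x+F^\perp$.

\begin{lemma}\label{index}
If $D(x,v,P)\ne0$ and $(x,v)$ is non-degenerate, then $x$ is a stratified Morse critical point of $v^*$ on $X\cap Q_{v,x}$, and
$$\ind(v^*,X\cap Q_{v,x},x)=\sign D(x,v,P)\cdot\nor(v^*,X,x).$$
\end{lemma}

\begin{proof}
By Lemma \ref{algebra}(3), $Q=Q_{v,x}$ is transverse to $S$ at $x$. By Whitney's condition (a) it is transverse to all strata near $x$, so $X\cap Q$ is Whitney stratified there. A limit at $x$ of tangent spaces to another stratum of $X\cap Q$ has the form $T'\cap F^\perp$, where $T'\supset T$ is such a limit for $X$. We have $T'=T+(T'\cap F^\perp)$, and $v$ is orthogonal to $T$ but not to $T'$. So $v$ is not orthogonal to $T'\cap F^\perp$, and $(x,v)$ is non-degenerate for $X\cap Q$.

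The Hessian of $v^*_{|S\cap Q}$ at $x$ is $II_{x,v}|_K$, whose determinant has the sign of $D$. A complement of $K$ in $F^\perp$ is a complement of $T$ in $\R^n$, so $X\cap Q$ and $X$ have the same normal index by (M1). It remains to apply (M2) to $X\cap Q$.
\end{proof}

Next we show that $|D|$ is the Jacobian of $\Phi$, and we find the fibres of $\Phi$.

\begin{lemma}\label{cover}
There is a definable set $\Delta^0\subset\Delta$, with $\dim(\Delta\setminus\Delta^0)<m+q$, such that for $(P,y)\in\Delta^0$:
\begin{enumerate}
\item $\Delta_P^S$ is a $C^1$ hypersurface of $P$ near $y$; call its unit normals $\pm v$;
\item exactly one point $x\in\Sigma_P^S$ projects to $y$, and $\Phi^{-1}(P,y)=\{(x,\pm v,P)\}$;
\item $D(x,\pm v,P)\ne0$, and the pairs $(x,\pm v)$ are non-degenerate.
\end{enumerate}
For generic $P$, this holds at all $y\in\Delta_P^S$ outside a definable set of dimension $<q$. Moreover $D$ is integrable, and every bounded Borel function $h$ on $M$ satisfies
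\begin{equation}\label{change}
\int_G\int_{\Delta_P^S}\big(h(x,v,P)+h(x,-v,P)\big)\,dy\,dP=\int_Mh\,|D|\,dF\,dv\,dx,
\end{equation}
where $dy$ is the $q$-dimensional volume.
\end{lemma}

\begin{proof}
\emph{The differential.} A tangent vector $(\dot x,\dot v,\dot P)$ to $M$ is subject to the conditions
$$\dot x\in T,\qquad\dot v\in v^\perp,\qquad\pi_T\dot v=-A\dot x,\qquad\dot Pv=\pi_{P^\perp}\dot v.$$
Put $z=\dot x-\pi_W\dot v$, so that $\dot x=\pi_Tz$ and $\dot v=-Az$. Then $(z,\dot P_{|F})\in v^\perp\times{\rm Hom}(F,P^\perp)$ are linear coordinates on the tangent space, and in them $dF\,dv\,dx$ is the Euclidean density. The components of $Hz$ in $F\oplus P^\perp$ are $\pi_P\dot x$ and $-\dot Pv$. Therefore the linear map
$$\Psi:(\dot x,\dot v,\dot P)\longmapsto(\dot P,\pi_P\dot x)\in T_PG\times F$$
has Jacobian $|D|$. On the subspace $\{\dot P=0\}$ it coincides with $d\Phi$. In particular $\ker d\Phi=\ker\Psi$, so $\Phi$ is an immersion exactly where $D\ne0$.

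\emph{The set $\Delta^0$.} Consider the points near which $\Delta$ is not a $C^1$ submanifold of dimension $m+q$, the image of $\{D=0\}$, and the image of the set of triples with $(x,v)$ degenerate. These three sets have dimension $<m+q$, by (O1), (O3) and (O2) respectively. Remove their closures from $\Delta$ to get $\Delta^0$. The assertion on generic $P$ follows from (O2).

The map $\Phi$ is a local diffeomorphism from $M^0=\Phi^{-1}(\Delta^0)$ onto $\Delta^0$. Let $(x,v,P)$ lie over $(P,y)\in\Delta^0$. Since $\Psi$ is bijective, $\Delta^0\to G$ is a submersion, and its fibre has tangent space $F$ at $y$. This proves (1) and shows that $(P,y)$ determines $v$ up to sign.

\emph{The fibres.} Differentiate the identity $\langle y-x,v\rangle=0$, which holds on $M$ with $y=\pi_Px$. Since $\dot x\perp v$ and $x-y\in P^\perp$, we obtain
$$\langle\dot y,v\rangle=\langle x-y,\dot v\rangle=\langle x-y,\dot Pv\rangle\qquad\text{for all }(\dot P,\dot y)\in T_{(P,y)}\Delta^0.$$
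If $(x',v,P)$ also lies over $(P,y)$, it follows that $\langle x-x',\dot Pv\rangle=0$ for all $\dot P\in{\rm Hom}(P,P^\perp)$. As $x-x'\in P^\perp$, we get $x=x'$. This proves (2), and (3) holds by the choice of $\Delta^0$.

\emph{The integral.} The maps $d\Phi$ and $\Psi$ have the same first component $\dot P$ and agree on its kernel. So $\Phi$ pulls the measure $dy\,dP$ on $\Delta^0$ back to $|D|\,dF\,dv\,dx$. The set $\{D\ne0\}\setminus M^0$ is immersed into $\Delta\setminus\Delta^0$, so it has measure zero. Thus for $h\ge0$, \eqref{change} is the change of variables formula for $M^0\to\Delta^0$. For $h=1$ its left side is finite by (O4). Hence $D$ is integrable, and \eqref{change} holds for bounded $h$.
\end{proof}

Lemmas \ref{index} and \ref{cover} show that Dutertre's definitions make sense.

\begin{definition}[\cite{Du}]
For $(P,y)\in\Delta^0$, with $x$ and $v$ as in Lemma \ref{cover}, let
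$$\alpha(\pi_P^S,y)=\tfrac12\big(\ind(v^*,X\cap Q_{v,x},x)+\ind(-v^*,X\cap Q_{v,x},x)\big).$$
For a Borel set $U\subset X$ and $q\le d<n$, let
$$L_q(X,S,U)=\frac{c_{n,q}}{g_n^{q+1}}\int_G\int_{\Delta_P^{S\cap U}}\alpha(\pi_P^S,y)\,dy\,dP,\qquad c_{n,q}=\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac{q+2}2)\Gamma(\frac{n-q+1}2)}.$$
Let $L_q(X,S,U)$ be $\vol(S\cap U)$ if $q=d=n$, and $0$ in all other cases. The \emph{polar lengths} are $L_q(X,U)=\sum_SL_q(X,S,U)$.
\end{definition}

In \cite{Du}, $c_{n,q}$ is written as the quotient $\beta(1,n-q)/\beta(q+1,n)$ of two Cauchy-Crofton constants. From $s_k=2\pi^{(k+1)/2}/\Gamma(\frac{k+1}2)$ and the duplication formula $\sqrt\pi\,k!=2^k\Gamma(\frac{k+1}2)\Gamma(\frac{k+2}2)$, we get
\begin{equation}\label{constant}
c_{n,q}=\binom{n-1}q\frac{2s_{n-1}}{s_q\,s_{n-q-1}}=\binom{n-1}q\frac{2g_n^{q+1}}{g_{n-1}^q\,s_{n-q-1}}.
\end{equation}

\begin{proposition}\label{weighted}
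For every bounded Borel function $f$ on $S\times G$,
$$\int_G\int_{\Delta_P^S}f(x,P)\,\alpha(\pi_P^S,y)\,dy\,dP=\frac12\int_Mf(x,P)\,\nor(v^*,X,x)\,D\,dF\,dv\,dx.$$
\end{proposition}

\begin{proof}
Take $h=\frac12f\cdot\nor\cdot\sign D$ in \eqref{change} and use Lemma \ref{index}.
\end{proof}

\begin{theorem}[Dutertre]\label{global}
For every Borel set $U\subset X$ and every $q\in\{0,\ldots,n\}$, we have $L_q(X,U)=\Lambda_q(X,U)$. In particular, the polar lengths are the same for all Whitney stratifications of $X$.
\end{theorem}

\begin{proof}
We compare the terms of each stratum $S$. They agree by definition unless $q\le d<n$. In that case, apply Proposition \ref{weighted} to the indicator function of $\{x\in U\}$, and integrate over $F$ by Lemma \ref{algebra}(2). This gives
$$L_q(X,S,U)=\frac{c_{n,q}\,g_{n-1}^q}{2g_n^{q+1}\binom{n-1}q}\int_{N_S\cap\{x\in U\}}\nor(v^*,X,x)\,\sigma_{d-q}(II_{x,v})\,dv\,dx.$$
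By \eqref{constant}, the factor in front is $1/s_{n-q-1}$. So the right side is \eqref{LK}.
\end{proof}

\section{Limits of the curvature measures and localized polar lengths}

Now let $X$ be a compact, Whitney stratified representative of a closed definable germ at $0$. We keep the notation of Section 3, with $q\le d<n$, and write $u=x/|x|$ for $x\ne0$. Every definable set $Y$ of dimension $\le q$ has a density
$$\Theta_q(Y,0)=\lim_{\epsilon\to0}\frac{\vol_q(Y\cap B_\epsilon)}{b_q\epsilon^q}$$
(see \cite{KR} for subanalytic sets and \cite{Co} for the definable setting).

For an integer $R\ge1$, let $G_R$ be the set of $P\in G$ such that $|x|\le R|\pi_Px|$ on $\Sigma_P^S\cap B_{1/R}$. These sets are definable and increase with $R$. The first lemma is a quantitative variant of \cite[Proposition 2.2]{CM}.

\begin{lemma}\label{transverse}
A generic $P$ belongs to some $G_R$.
\end{lemma}

\begin{proof}
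Let $Z$ be the set of limits of pairs $(x/|x|,v)$, with $(x,v)\in N_S$ and $0\ne x\to0$. Then $\{0\}\times Z$ lies in the frontier of the set of triples $(|x|,x/|x|,v)$, so $\dim Z\le n-2$ by (O1). If $P$ lies in no $G_R$, compactness of the sphere gives $(u,v)\in Z$ with $u\perp P$ and $v\in P$. For fixed $(u,v)$, these two conditions define a set of planes $P$ that is empty or of dimension $q(n-2-q)$. So the exceptional planes form a set of dimension at most $n-2+q(n-2-q)=m-1$.
\end{proof}

For $P\in G_R$ and $\epsilon\le1/R$, the sets $\Delta_P^{S\cap B_\epsilon}$ and $\Delta_P^{S\cap B_{1/R}}$ agree in $B_{\epsilon/R}$. They therefore define one germ $Y_P$ at $0$. By Lemma \ref{index}, $\alpha$ is definable and takes finitely many values.

\begin{definition}[\cite{Du}]
For $q\le d<n$ and generic $P$, let
$$\ell(P)=\sum_aa\,\Theta_q\big(Y_P\cap\{\alpha(\pi_P^S,-)=a\},0\big),\qquad L_q^{\rm loc}(X,S,0)=\frac1{g_n^{q+1}}\int_G\ell(P)\,dP.$$
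Let $L_q^{\rm loc}(X,S,0)$ be $\Theta_n(S,0)$ if $q=d=n$, and $0$ in all other cases. Put $L_q^{\rm loc}(X,0)=\sum_SL_q^{\rm loc}(X,S,0)$.
\end{definition}

In \cite{Du} the sum $\ell(P)$ runs over connected pieces on which $\alpha$ is constant. The value is the same, because density is additive.

The curvature is measured on $\{|x|\le\epsilon\}$, but the density on $\{|\pi_Px|\le\epsilon\}$. The next lemma compensates for this by a weight. The one after it will show that, on average, the weight acts as a constant.

\begin{lemma}\label{density}
If $Y$ is definable of dimension $\le q$ and $\rho:Y\to[1,R]$ is definable, then
$$\lim_{\epsilon\to0}\frac1{b_q\epsilon^q}\int_{\{y\in Y\,\mid\,\rho(y)|y|\le\epsilon\}}\rho^q\,dy=\Theta_q(Y,0).$$
\end{lemma}

\begin{proof}
Fix $t>1$ and cut $Y$ into the finitely many sets $Y_i=\{t^i\le\rho<t^{i+1}\}$. The contribution of $Y_i$ to the integral lies between $t^{iq}\vol_q(Y_i\cap B_{\epsilon/t^{i+1}})$ and $t^{(i+1)q}\vol_q(Y_i\cap B_{\epsilon/t^i})$. So the lower and upper limits lie between $t^{-q}\Theta_q(Y,0)$ and $t^q\Theta_q(Y,0)$. Let $t\to1$.
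\end{proof}

\begin{lemma}\label{conic}
There is an integrable function $\omega$ on $N_S\cap\{x\ne0\}$ such that $|k_J|\dist(u,E_J)\le|x|^q\,\omega(x,v)$ for all $J\in\mathcal J$.
\end{lemma}

\begin{proof}
Let $\omega$ be the Jacobian of the definable map $(x,v)\mapsto(u,v)$, with respect to $dv\,dx$. On $\{\omega\ne0\}$ the fibres of this map are discrete, hence of bounded cardinality. Its image is bounded and of dimension $\le n-1$. So $\omega$ is integrable, by the area formula and (O4).

In the coordinate $z$ of Lemma \ref{cover}, the differential sends $e_i$ to $(|x|^{-1}\pi_{u^\perp}\pi_Te_i,-\kappa_ie_i)$, and $\omega$ is the volume spanned by these $n-1$ vectors. Project their second components onto $E_J^\perp$, which does not increase the volume. The vectors with $i\in J$ become $(|x|^{-1}\pi_{u^\perp}e_i,0)$, and they span the $q$-volume
$$|x|^{-q}\,\Big|u\wedge\bigwedge_{i\in J}e_i\Big|=|x|^{-q}\dist(u,E_J).$$
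The second components of the other vectors span the volume $|k_J|$. Hence $\omega$ is at least the product of these two numbers.
\end{proof}

\begin{theorem}[Dutertre]\label{local}
For every $q\in\{0,\ldots,n\}$,
$$\lim_{\epsilon\to0}\frac{\Lambda_q(X,X\cap B_\epsilon)}{b_q\epsilon^q}=L_q^{\rm loc}(X,0).$$
\end{theorem}

\begin{proof}
Again it is enough to treat one stratum with $q\le d<n$. If $q=0$, then $\Sigma_P^S$ is finite for generic $P$. Since $c_{n,0}=1$, this gives $L_0^{\rm loc}(X,S,0)=L_0(X,S,\{0\})$. By Theorem \ref{global} this equals $\Lambda_0(X,S\cap\{0\})$, which is the required limit.

Let $q\ge1$, so that the point $x=0$ is negligible. Fix $R$ and put
$$\rho=\rho(u,P)=\min\big(R,1/|\pi_Pu|\big),\qquad\mu_\epsilon(P)=\frac1{b_q\epsilon^q}\int_{\Delta_P^{S\cap B_\epsilon}}\rho^q\,\alpha(\pi_P^S,y)\,dy.$$
In the integral, $u=x/|x|$ for the point $x\in\Sigma_P^S$ over $y$. We evaluate the mean of $\mu_\epsilon$ in two ways.

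First, by Proposition \ref{weighted} and Lemma \ref{algebra}(1),
$$\int_G\mu_\epsilon\,dP=\frac1{2b_q\epsilon^q}\int_{N_S\cap\{|x|\le\epsilon\}}\nor(v^*,X,x)\sum_{J\in\mathcal J}k_J\,I(v,E_J,u)\,dv\,dx,$$
where
$$I(v,E,u)=\int_{G_{v^\perp}^q}\theta(E,F)\,\rho(u,F\oplus\R v)^q\,dF.$$
The group $O(n)$ is transitive on the triples $(v,E,u)$ with $u\in E\subset v^\perp$, so $I$ takes a single value $I_R$ on them. Also $I$ is uniformly Lipschitz in $u$, so $|I-I_R|\le C_R\dist(u,E)$. By Lemma \ref{conic}, replacing $I$ by $I_R$ changes the right side by at most a constant times $\int_{\{0<|x|\le\epsilon\}}\omega$, which tends to $0$. Thus, as $\epsilon\to0$,
\begin{equation}\label{first}
\frac1{g_n^{q+1}}\int_G\mu_\epsilon\,dP=a_R\,\frac{\Lambda_q(X,S\cap B_\epsilon)}{b_q\epsilon^q}+o(1),
\end{equation}
where $a_R$ depends only on $n$, $q$ and $R$.

Second, fix a generic $P$. We always have $\rho|y|\le|x|$, with equality if $P\in G_R$ and $|x|\le1/R$. So for $P\in G_R$, Lemma \ref{density} applied to the level sets of $\alpha$ in $\Delta_P^{S\cap B_{1/R}}$ gives $\mu_\epsilon(P)\to\ell(P)$. For any generic $P$, the same lemma and (O4) give
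$$\limsup_{\epsilon\to0}|\mu_\epsilon(P)|\le\sup|\alpha|\cdot\Theta_q(\Delta_P^S,0)\le C,$$
with $C$ independent of $P$ and $R$. Likewise $|\ell(P)|\le C$. For fixed $R$ the functions $\mu_\epsilon$ are uniformly bounded, again by (O4). Fatou's lemma and \eqref{first} now yield
$$\limsup_{\epsilon\to0}\Big|a_R\,\frac{\Lambda_q(X,S\cap B_\epsilon)}{b_q\epsilon^q}-L_q^{\rm loc}(X,S,0)\Big|\le2C\,\frac{\vol(G\setminus G_R)}{g_n^{q+1}}.$$
By Lemma \ref{transverse}, the right side tends to $0$ as $R\to\infty$.

Apply this to a flat $q$-dimensional disc centred at $0$, with $S$ its interior. There $\Lambda_q(X,S\cap B_\epsilon)=b_q\epsilon^q$. For generic $P$, the germ $Y_P$ is that of a $q$-plane with $\alpha=1$, so $L_q^{\rm loc}(X,S,0)=1$. Hence $a_R\to1$. Returning to an arbitrary $X$ and letting $R\to\infty$ proves the theorem.
\end{proof}

\end{document}
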